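\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{Forcings of size $\aleph_2$ and Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a supercompact cardinal with an inaccessible above it, we build a model in which every atomless forcing of size at most $\aleph_2$ adds a Cohen real. This answers a question of Zapletal. In the same model every tree of size $\aleph_2$ is weakly special, a statement which ZFC refutes for $\aleph_3$.
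\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Results}

\begin{thmA}
If ZFC is consistent with an inaccessible cardinal above a supercompact cardinal, then it is consistent with $2^{\aleph_0}=2^{\aleph_2}=\aleph_3$ together with the following statements.
\begin{enumerate}
\item[(i)] Every atomless forcing of size at most $\aleph_2$ adds a Cohen real.
\item[(ii)] Every tree of size at most $\aleph_2$ is weakly special.
\end{enumerate}
\end{thmA}

A tree $T$, of any height, is \emph{weakly special} if there is $f:T\to\omega$ such that $\{t\geq s:f(t)=f(s)\}$ is a chain for every $s\in T$. Zapletal \cite{Z} obtained (i) for $\aleph_1$, without large cardinals, and asked in his Question~2 whether it can hold for $\aleph_2$. Shelah and Zapletal \cite{SZ} strengthened the conclusion, again at size $\aleph_1$. Adding a subset of $\omega_1$ by countable conditions is a forcing of size $2^{\aleph_0}$ which adds no reals, so (i) covers every size that it could cover in our model.

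The model is a c.c.c.\ extension of a model of Mohammadpour and Veli\v ckovi\'c \cite{MV1}, and all iterands have one form. Trees need not have a root. If $T$ is a tree without uncountable chains, $K(T)$ is the set of finite partial functions $c:T\to 2^{<\omega}$. We put $d\leq c$ if $d\supseteq c$ and no node of $\dom(d)\setminus\dom(c)$ lies below a node of $\dom(c)$. A \emph{$K$-iteration} is a finite support iteration of forcings $K(T_\zeta)$, where each $T_\zeta$ is a tree on $\omega_2$ without uncountable chains. Smaller trees are padded with isolated nodes.

By a \emph{branch} we mean any downward closed chain. A tree $T$ on $\omega_2$ is \emph{guessed} if there are branches $\langle b_\eta:\eta<\omega_2\rangle$ and a club $Z\subseteq\omega_2$ with the following property: if $\delta\in Z$ has cofinality $\omega_1$, then every chain $y\subseteq\delta$ of order type $\omega_1$ in $T$ is contained in $b_\eta$ for some $\eta<\delta$. Theorem~A comes from the next two theorems by bookkeeping.

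\begin{thmB}
In the Mohammadpour--Veli\v ckovi\'c model described in Section~1, every $K$-iteration of length less than $\omega_3$ forces that all trees on $\omega_2$ are guessed.
\end{thmB}

\begin{remark}
For the trivial iteration this is essentially in \cite{MV1}, which strengthens Mitchell's theorem on $I[\omega_2]$ \cite{M2}. The new point is preservation. The guessing model property survives Cohen forcing \cite{HLS}, but a c.c.c.\ forcing can destroy it \cite{LS}. Specializing forcings were combined with the side conditions of \cite{MV1} in \cite{MV2}, to make guessing models indestructible. Our proof compares finitely many copies of the iteration, amalgamated over an elementary submodel. Its Lemma~\ref{copies} combines Mitchell's argument for strongly proper forcings \cite{M1} with the argument for forcings with c.c.c.\ square (see \cite{U}).
\end{remark}

\begin{thmC}
In each of the following situations there is a tree $U$ of size at most $\aleph_2$, without uncountable chains, such that $K(U)$ forces the stated conclusion.
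\begin{enumerate}
\item $T$ is a guessed tree on $\omega_2$. Conclusion: $T$ is weakly special.
\item $P$ is a poset of size at most $\aleph_2$ which forces that there is a new real. Conclusion: $P$ adds a Cohen real.
\end{enumerate}
Both conclusions remain true in all further extensions.
\end{thmC}

\begin{remark}
Part (1) extends Baumgartner's argument for trees with $\aleph_1$ cofinal branches \cite{B}. Part (2) is a version of Theorem~C of \cite{Z}, with a form of almost disjoint coding in place of the poset used there.
\end{remark}

\begin{corollary}\label{cor}
In the model of Theorem~A, a forcing of any size which adds a subset of $\omega_2$ either adds a real or collapses $\aleph_3$.
\end{corollary}

Results of this kind begin with Todor\v cevi\'c \cite{T}, for subsets of $\omega_1$. For subsets of $\omega_2$, the model of \cite{MV2} uses two supercompact cardinals, and the conclusion there allows the forcing to collapse only $\aleph_2$. The same alternative appears in the result of \cite{GS} on fresh subsets of $\omega_2$. It has to be excluded for (i), since a forcing of size $\aleph_2$ may well collapse $\aleph_2$.

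The cardinal in (ii) is optimal, and (ii) needs large cardinals.

\begin{example}\label{ex}
ZFC proves that some tree of height $\omega_1$ and size $\aleph_3$ is not weakly special. Statement (ii) implies that $\omega_2$ is Mahlo in $L$.
\end{example}

We have not been able to settle the corresponding two points for (i).

\begin{question}
Can every atomless forcing of size $\aleph_3$ add a Cohen real? Can this hold for all sizes below an arbitrarily large continuum? By Example~\ref{ex}, a proof cannot go through (ii).
\end{question}

\begin{question}
Does (i) require large cardinals? It implies that there are no $\aleph_2$-Suslin trees, and every consistency proof of that statement known to us uses them.
\end{question}

\section{Proof of Theorem B}

A branch is \emph{long} if each of its countable subsets has a strict upper bound in it.

A condition $q$ of a poset $Q$ is \emph{strongly $M$-generic} if for every $q'\leq q$ there is $r\in Q\cap M$ all of whose extensions in $Q\cap M$ are compatible with $q'$. We call $Q$ \emph{strongly proper} if for large $\theta$ there are stationarily many countable $M\prec H_\theta$ such that every condition in $Q\cap M$ has a strongly $M$-generic extension. Such a forcing preserves $\omega_1$, and every countable subset of the ground model in the extension is covered by a countable ground model set. A finite tuple of strongly $M$-generic conditions is strongly $M$-generic for the corresponding power of $Q$. Hence finite powers of $Q$ are strongly proper as well.

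Call $W\prec V_\lambda$ \emph{full} if its transitive collapse is a rank initial segment of $V$. Then for $Y\in W$, every subset of $Y\cap W$ has the form $A\cap W$ with $A\in W$.

\begin{fact}[{\cite[Sections 3 and 4]{MV1}}]
Let $\kappa$ be supercompact and $\lambda>\kappa$ inaccessible. There is a $\lambda$-c.c.\ poset $\M\subseteq V_\lambda$, which is the union of an increasing chain of regular subposets $\M_\alpha\in V_\lambda$ indexed by a club $E\subseteq\lambda$, with the following properties. Let $G\subseteq\M$ be generic and $G_\alpha=G\cap\M_\alpha$.
\begin{enumerate}
\item[(a)] In $V[G]$, $\omega_1$ is preserved, $\kappa=\omega_2$ and $\lambda=\omega_3$.
\item[(b)] For every $x\in V_\lambda$ there is a club $Z\subseteq\kappa$ in $V[G]$ such that for each $\delta\in Z$ of cofinality $\omega_1$ there is a full $W\prec V_\lambda$ in $V$ with $x\in W$, $W\cap\kappa=\delta$, and the following for all $\alpha\in E\cap W$: $\M_\alpha\in W$, the filter $G_\alpha\cap W$ is $V$-generic for $\M_\alpha\cap W$, and $V[G]$ is an extension of $V[G_\alpha\cap W]$ by a strongly proper forcing.
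\end{enumerate}
\end{fact}

In the notation of \cite{MV1}, $\M_\alpha$ and $\M$ are $\PP^\kappa_\alpha$ and $\PP^\kappa_\lambda$. To read off (b), take $\beta\in E$ of countable cofinality with $x\in V_\beta$. The ordinals $\sup(A\cap\kappa)$, for $A$ in the generic chain of virtual $\beta$-models, form a club. Those of uncountable cofinality come from Magidor models, and from some point on these models contain $x$. For such an $A$ put $W=A\cap V_\beta$. If $\alpha\in E\cap W$, then the projection $A\rest\alpha$ is again a Magidor model given by $G$, and $G\cap(A\rest\alpha)=G_\alpha\cap W$. The strong properness of the quotient by the trace of $G$ on such a model is proved in Section~4 of \cite{MV1}. We use nothing else about $\M$.

\begin{lemma}\label{ccc}
If $T$ has no uncountable chains, then $K(T)$ is c.c.c. If finitely many conditions have a common extension, then their union is one.
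\end{lemma}

\begin{proof}
The second statement is immediate from the definition. Given uncountably many conditions, we may assume that their domains form a $\Delta$-system and that they agree on its root. The nodes of the root have countably many predecessors, so we may assume that none of these predecessors occurs outside the root. By \cite{BMR}, an uncountable family of pairwise disjoint finite subsets of $T$ has two members such that each node of one is incomparable with each node of the other. Apply this to the domains minus the root. The union of the two resulting conditions extends both.
\end{proof}

Fix in $V[G]$ a $K$-iteration $\langle\C_\xi:\xi\leq\mu\rangle$ with $\mu<\lambda$ and trees $\dot T_\zeta$, and write $\C=\C_\mu$. Passing to a dense set, we take $\C_\xi$ to consist of all finite partial functions $c:\xi\times\kappa\to2^{<\omega}$. Thus $d\leq c$ if and only if $d\supseteq c$ and $d\rest\zeta\Vdash d(\zeta)\leq c(\zeta)$ for all $\zeta$, where $c(\zeta)$ is the $\zeta$-th section of $c$. A condition can be strengthened below any $\zeta$ while the rest of it is left unchanged. Call $s$ a \emph{possible predecessor} of $t$ at $\zeta$ if some condition forces $s<t$ in $\dot T_\zeta$. By the c.c.c., each $t$ has only countably many possible predecessors at $\zeta$.

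Let $C\subseteq\C$ be generic over $V[G]$, and let $T\in V[G][C]$ be a tree on $\kappa$. The order of $\C$, together with the forcing relations for the orders of $T$ and of the $T_\zeta$, forms an object $X$ of size $\kappa$. So $X\in V[G_\alpha]$ for some $\alpha\in E$. The tree $T$ has fewer than $\lambda$ branches in $V[G_\alpha][C]$. List these branches in $V[G][C]$ as $\langle b_\eta:\eta<\kappa\rangle$. This list has a $\C$-name in $V[G_{\alpha'}]$ for some $\alpha'>\alpha$ in $E$.

Apply the Fact to a tuple $x$ consisting of $\alpha$, $\alpha'$, $\mu$, an $\M_\alpha$-name for $X$, and an $\M_{\alpha'}$-name for the name of the list. We shall show that the resulting club $Z$ and the list witness that $T$ is guessed.

Fix $\delta\in Z$ of cofinality $\omega_1$ and a corresponding $W$. Put $\bar G=G_\alpha\cap W$ and $V_0=V[\bar G]$. Let $Q\in V_0$ be a strongly proper forcing of which $V[G]$ is a generic extension. Restricting $Q$ below a condition, we may assume that it forces the following: $\dot G_\alpha$ is $\M_\alpha$-generic over $V$, its trace on $W$ is $\bar G$, and the name for $X$ gives a finite support iteration of length $\mu$ of forcings $K(T_\zeta)$, for trees on $\kappa$ without uncountable chains. From now on $V_0$ is the ground model. Put
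\[
\PP_\xi=Q*\dot\C_\xi,\qquad \bar\C_\xi=\C_\xi\cap W .
\]
We use only conditions $(q,c)\in\PP_\xi$ in which $c$ is an actual finite function. In every $Q$-extension, the model $N=W[G_\alpha]$ is elementary in $V_\lambda[G_\alpha]$, satisfies $N\cap V=W$, and has the following properties.

\begin{enumerate}
\item[(W1)] For $Y\in W$, the subsets of $Y\cap W$ lying in $V_0$ are exactly the traces $A\cap W$ of the sets $A\subseteq Y$ in $N$. The trace of the value of a given name in $W$ depends only on $\bar G$.
\item[(W2)] For $Y\in W$, every countable subset of $Y\cap W$ in $V_0$ belongs to $N$.
\item[(W3)] The poset $\bar\C_\xi$ lies in $V_0$, does not depend on the $Q$-generic filter, and is a regular subposet of $\PP_\xi$.
\item[(W4)] If $\zeta\in W$ and $t<\delta$, then all possible predecessors of $t$ at $\zeta$ are less than $\delta$. Hence $c\leq c\cap W$ for all $c\in\C$.
\end{enumerate}

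For (W1), a subset of $Y\cap W$ in $V_0$ has a name in $V$ which is a subset of $(\M_\alpha\times Y)\cap W$. By fullness this name is the trace of a name in $W$. The rest follows from the genericity of $\bar G$. For (W2), apply (W1) to an enumeration of the set. For (W3), compatibility in $\bar\C_\mu$ agrees with compatibility in $\C$ by elementarity. A maximal antichain of $\bar\C_\mu$ in $V_0$ is the trace of some $A\in N$. By elementarity $A$ is a maximal antichain of $\C$, so it is countable and equals its trace. Also, $\bar\C_\xi$ is regular in $\bar\C_\mu$. Finally, the set of possible predecessors in (W4) is a countable member of $N$.

Call $e\in\bar\C_\mu$ a \emph{reduct} of $p\in\PP_\mu$ if every extension of $e$ in $\bar\C_\mu$ is compatible with $p$. For $p\in\PP_\xi$ this depends only on $e\rest\xi$ and can be tested in $\bar\C_\xi$. Every $p$ forces that the generic filter contains a reduct of $p$. A tuple $\langle p^i:i<k\rangle$ of conditions $p^i=(q^i,c^i)\in\PP_\xi$ is \emph{linked} if its members have a common reduct. It is \emph{matched} if the functions $c^i\cap W$ are all equal.

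The linked $k$-tuples, ordered coordinatewise, form the usual amalgamated product of $k$ copies of $\PP_\xi$ over $\bar\C_\xi$. Forcing with it gives $\PP_\xi$-generic filters $\Gamma^0,\dots,\Gamma^{k-1}$ which induce the same filter $\bar C_\xi\subseteq\bar\C_\xi$ and are mutually generic for the quotient over $V_0[\bar C_\xi]$.

\begin{lemma}\label{match}
Every matched tuple is linked, and every linked tuple in $\PP_\xi$ has a matched extension in $\PP_\xi$.
\end{lemma}

So the poset $\PP^k_\xi$ of matched $k$-tuples is dense in the amalgamated product. It is also dense in $Q^k*\dot\C^k_\xi$. Here $\C^k_\xi$ consists of the tuples $\langle c^i:i<k\rangle$ with equal traces on $W$, and the $i$-th coordinate is ordered as in the version of $\C_\xi$ given by the $i$-th $Q$-generic filter.

\begin{lemma}\label{copies}
Suppose that $Q^m$ forces $\C^m_\xi$ to be c.c.c.\ for every $m\geq1$. Let $k\geq0$, let $\Gamma^0,\dots,\Gamma^k$ be generic for $\PP^{k+1}_\xi$, and put $V_1=V_0[\bar C_\xi][\Gamma^0,\dots,\Gamma^{k-1}]$. Then every long branch in $V_1[\Gamma^k]$ of a tree in $V_1$ belongs to $V_1$.
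\end{lemma}

\begin{lemma}\label{powers}
For all $\xi\leq\mu$ and $k\geq1$, $Q^k$ forces that $\C^k_\xi$ is c.c.c.
\end{lemma}

We first finish the theorem from these three lemmas. In $V[G][C]$, let $y\subseteq\delta$ be a chain of order type $\omega_1$. Let $T\rest\delta$ be the restriction of the order of $T$ to the set $\delta$, and let $b$ be the downward closure of $y$ in $T\rest\delta$. Put $\bar C=C\cap W$. For $s,t<\delta$, the relation $s<_Tt$ holds if and only if some member of $\bar C$ forces it. So $T\rest\delta\in V_0[\bar C]$ by (W1). The branch $b$ is long, so Lemmas~\ref{copies} and~\ref{powers}, with $k=0$ and $\xi=\mu$, give $b\in V_0[\bar C]$.

Choose a name for $b$ in $V_0$ which is a subset of $\bar\C_\mu\times\delta$. By (W1) it is the trace of a $\C$-name in $N$. The value $b^*\subseteq\kappa$ of that name belongs to $N[C]$ and satisfies $b^*\cap\delta=b$. Since $N[C]\cap\kappa=\delta$, elementarity shows that $b^*$ is a branch of $T$. It lies in $V[G_\alpha][C]$, so it occurs on our list. Both $b^*$ and the list belong to $W[G_{\alpha'}][C]$, an elementary submodel of $V_\lambda[G_{\alpha'}][C]$ which meets $\kappa$ in $\delta$. Therefore $y\subseteq b^*=b_\eta$ for some $\eta<\delta$. This proves Theorem~B.

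\begin{proof}[Proof of Lemma~\ref{match}]
Let $p^i=(q^i,c^i)$, $i<k$, satisfy $c^i\cap W=e$. It is enough to find a common reduct after strengthening the $q^i$. By the covering property of $Q$, we may therefore assume that there is a countable set $a\subseteq(\mu\times\kappa)\cap W$ in $V_0$ such that each $q^i$ forces:
\begin{quote}
if $(\zeta,t)\in\dom(c^i)$, $(\zeta,s)\in W$, and $s$ is a possible predecessor of $t$ at $\zeta$, then $(\zeta,s)\in a$.
\end{quote}
Let $O_i\in V_0$ be the set of reducts of $p^i$. We construct $e=e_0\geq e_1\geq\dots\geq e_k$ in $\bar\C_\mu$ so that $e_{i+1}\in O_i$ and $\dom(e_i)\setminus\dom(e)$ is always disjoint from $a$. Then $e_k$ is a common reduct.

Given $e_i$, work in a $Q$-extension whose generic filter contains $q^i$. By (W1) there is $O^*\subseteq\C$ in $N$ with $O^*\cap W=O_i$, and by (W2) we have $a\in N$. Consider the function $d=c^i\cup e_i$. The choice of $a$ gives $d\leq c^i$. So $d$ forces that the generic filter contains a reduct of $p^i$. Also $d\cap W=e_i$. Using (W4), we see that $d$ satisfies:
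\begin{enumerate}
\item $d\leq e_i$;
\item $\dom(d)\setminus\dom(e_i)$ is disjoint from $a$;
\item every extension of $d$ is compatible with a member of $O^*$.
\end{enumerate}
The parameters $\C,e_i,a,O^*$ lie in $N$, so some $e_{i+1}\in\bar\C_\mu$ satisfies (1)--(3) in place of $d$. By elementarity again, every extension of $e_{i+1}$ in $\bar\C_\mu$ has a common extension in $\bar\C_\mu$ with a member of $O_i$, and is therefore compatible with $p^i$. Thus $e_{i+1}\in O_i$. The required properties of $e_{i+1}$ are statements about $V_0$, so the construction can continue.

We prove the second assertion by induction on $\xi$. The case $\xi=0$ is trivial, and the limit case follows from the finiteness of supports. Let $\langle p^i:i<k\rangle$ be linked in $\PP_{\zeta+1}$. Take filters $\Gamma^i\ni p^i$ generic for the amalgamated product, and put
\[
u=\bigcup_{i<k}(c^i\cap W)(\zeta),\qquad u^j=c^j(\zeta)\cup u\quad(j<k).
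\]
By (W4), each $c^i\cap W$ lies in $\bar C_{\zeta+1}$, and hence in every $\Gamma^j$. By Lemma~\ref{ccc}, $u^j$ extends $c^j(\zeta)$ in the version of $K(T_\zeta)$ given by $\Gamma^j$. Choose $r^j\in\Gamma^j\cap\PP_\zeta$ below $p^j\rest\zeta$ which forces this. The tuple $\langle r^j:j<k\rangle$ is linked, since each $r^j$ has a reduct in the filter $\bar C_\zeta$. By induction it has a matched extension in $\PP_\zeta$. Append $u^j$ to the $j$-th member of that extension. The result is matched and extends $\langle p^i:i<k\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{copies}]
Suppose that a matched tuple $\langle p^0,\dots,p^k\rangle$ forces that $\dot b$ is a long branch of $\dot S$ and is not in $V_1$. Here $\dot S$ names a tree on an ordinal and depends only on $\bar C_\xi,\Gamma^0,\dots,\Gamma^{k-1}$. Choose a countable $M\prec H_\theta$ which contains these objects and the posets involved, and for which every condition in $Q\cap M$ has a strongly $M$-generic extension.

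Strengthen each $q^i$ to a strongly $M$-generic condition. The tuple is still matched. Since $\dot b$ is forced to be long, there are a matched extension $\langle r^0,\dots,r^k\rangle$ and an ordinal $t$ such that this extension forces that $t\in\dot b$ and that $t$ lies strictly above all of $\dot b\cap M$.

The tuple $\langle r^0,\dots,r^k,r^k\rangle$ is matched, so it is a condition in $\PP_\xi^{k+2}$. Its part in $Q^{k+2}$ is strongly $M$-generic, and the remaining forcing is c.c.c. Hence the tuple is $M$-generic. Let $\vec\Gamma=\langle\Gamma^0,\dots,\Gamma^{k+1}\rangle$ be generic below it. Evaluate $\dot b$ twice, using $\Gamma^0,\dots,\Gamma^{k-1}$ together with $\Gamma^k$ and with $\Gamma^{k+1}$. We obtain branches $b,b'\in M[\vec\Gamma]$ of the same tree $S$, and
\[
b\cap M=\{s\in M:s<_St\}=b'\cap M .
\]
The model $M[\vec\Gamma]$ has the same ordinals as $M$, so $b=b'$ by elementarity. Since $\Gamma^k$ and $\Gamma^{k+1}$ are mutually generic over $V_1$, it follows that $b\in V_1$, a contradiction.
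\end{proof}

\begin{proof}[Proof of Lemma~\ref{powers}]
We use induction on $\xi$, for all $k$ at once. The case $\xi=0$ is trivial. Work in a $Q^k$-extension, and let $\vec c_\nu$, $\nu<\omega_1$, be conditions in $\C^k_\xi$.

Suppose that $\xi$ is a limit. We may assume that the supports of the $\vec c_\nu$ form a $\Delta$-system whose root is contained in some $\zeta<\xi$. By induction, two of the conditions have restrictions to $\zeta$ with a common extension in $\C^k_\zeta$. From $\zeta$ on their supports are disjoint. Appending both remaining parts gives a common extension, whose members have equal traces on $W$.

Now let $\xi=\zeta+1$. Since $\C^k_\zeta$ is c.c.c., it has a generic filter containing $\vec c_\nu\rest\zeta$ for uncountably many $\nu$. Let $\Gamma^0,\dots,\Gamma^{k-1}$ be the resulting filters on $\PP_\zeta$, and let $T^i$ be the value of $\dot T_\zeta$ under $\Gamma^i$. The tree $T^i$ has no uncountable chain in $V_0[\Gamma^i]$. Add the other filters one at a time. By the induction hypothesis, $\omega_1$ is preserved and Lemma~\ref{copies} applies at each step. A new uncountable chain would generate a new long branch, so none appears.

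Thus the disjoint union of the trees $T^i$ has no uncountable chain in $V_0[\Gamma^0,\dots,\Gamma^{k-1}]$. Apply Lemma~\ref{ccc} to this union. We find $\nu\neq\nu'$ such that $\vec c_\nu\rest\zeta$ and $\vec c_{\nu'}\rest\zeta$ are in the generic filter and, for each $i<k$, the function
\[
u^i=c^i_\nu(\zeta)\cup c^i_{\nu'}(\zeta)
\]
extends both $c^i_\nu(\zeta)$ and $c^i_{\nu'}(\zeta)$ in $K(T^i)$. Choose $\vec d$ in the generic filter, below both restrictions, so that each $d^i$ forces this statement about $u^i$. Append $u^i$ to $d^i$ for each $i$. Coordinatewise unions preserve equality of traces on $W$, so the result belongs to $\C^k_{\zeta+1}$. It extends $\vec c_\nu$ and $\vec c_{\nu'}$.
\end{proof}

\section{Proof of Theorem C}

For a generic filter on $K(U)$, let $F$ be its union and $D=\dom(F)$. Every node of $D$ has only finitely many predecessors in $D$, because none can be added once the node is in the domain of a condition.

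Part (1) rests on the following decomposition.

\begin{lemma}\label{decomp}
Every guessed tree $T$ can be partitioned into chains whose least elements form a subtree $T^*$ without uncountable chains.
\end{lemma}

Given the lemma, let $U=T^*\times\omega$ be the disjoint union of countably many copies of $T^*$. By density, for each $t\in T^*$ there is $n$ with $(t,n)\in D$. Take the least such $n$, and color $t$ by the pair consisting of $n$ and the number of predecessors of $(t,n)$ in $D$. This coloring uses countably many colors and is injective on chains of $T^*$. Give every node of $T$ the color of the least element of its piece of the partition.

If $s\leq t$ have the same color, then the least elements of their pieces both lie below or at $t$. They are comparable and have the same color, so they are equal. Thus $s$ and $t$ lie in the same piece, and the coloring shows that $T$ is weakly special. It continues to do so in any further extension.

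\begin{proof}[Proof of Lemma~\ref{decomp}]
Let $\langle b_\eta:\eta<\omega_2\rangle$ and $Z$ witness that $T$ is guessed. By interleaving more branches and shrinking $Z$, we may assume that the $b_\eta$ cover $T$.

For $\eta,\gamma<\omega_2$, let $Y_{\eta,\gamma}$ consist of the least nodes of the nonempty sets
\[
b_\eta\setminus\bigcup_{\eta'\in A}b_{\eta'},\qquad A\subseteq\gamma .
\]
Each $b_\eta\cap b_{\eta'}$ is an initial segment of $b_\eta$. The height of such a least node is therefore the supremum of a subset of a fixed set of at most $\aleph_1$ ordinals. Hence $|Y_{\eta,\gamma}|\leq\aleph_1$. Shrink $Z$ so that $Y_{\eta,\gamma}\subseteq\delta$ whenever $\eta,\gamma<\delta\in Z$. Then replace $Z$ by the closure of the set of its points of cofinality $\omega_1$, together with $0$.

Consecutive points $\delta<\delta'$ of $Z$ divide $\omega_2$ into blocks $[\delta,\delta')$, and $\delta'$ always has cofinality $\omega_1$. Let $\prec$ be a well-ordering of $\omega_2$ which keeps the blocks in their natural order and gives each block order type $\omega_1$. The nonempty sets
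\[
b_\eta\setminus\bigcup_{\eta'\prec\eta}b_{\eta'}
\]
partition $T$ into chains. Let $m_\eta$ be the least node of the $\eta$-th set, when it exists, and let $T^*$ be the set of these nodes. We need two observations.
\begin{enumerate}
\item If $m_\eta\in b_{\eta'}$, then $\eta\preceq\eta'$. This is immediate from the definition.
\item If $\eta$ is in the block $[\delta,\delta')$, then $m_\eta<\delta'$ as an ordinal. Indeed, the $\prec$-predecessors of $\eta$ are the ordinals below $\delta$ and countably many more below $\delta'$. They are bounded by some $\gamma<\delta'$, and $m_\eta\in Y_{\eta,\gamma}$.
\end{enumerate}

Suppose that $\langle m_{\eta_i}:i<\omega_1\rangle$ is increasing in $T$. By (1), the $\eta_i$ are $\prec$-increasing. Let $\delta$ be the least point of $Z$ above all of them. Whether $\delta$ is a successor point or a limit point of $Z$, the $\eta_i$ are $\prec$-cofinal in $\delta$ and $\delta$ has cofinality $\omega_1$. By (2), the chain $\{m_{\eta_i}:i<\omega_1\}$ is a subset of $\delta$. So it is contained in $b_\eta$ for some $\eta<\delta$. Now (1) gives $\eta_i\preceq\eta$ for all $i$, a contradiction.
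\end{proof}

For part (2), let $\dot r$ be a $P$-name for a new element of $2^\omega$. For $p\in P$ put
\[
S_p=\{s\in2^{<\omega}:\text{some extension of $p$ forces }s\subseteq\dot r\}.
\]
No condition decides all digits of $\dot r$, so $S_p$ is a perfect tree. Choose $x_p\in2^\omega$ with all its finite initial segments in $S_p$. Let
\[
U=2^{<\omega}\cup\{x_p:p\in P\},
\]
ordered by inclusion. In the extension by $K(U)$, for $s\in2^{\leq\omega}$ let $h(s)$ be the concatenation of the strings $F(t)$, where $t$ runs in increasing order through the finite sequences $t\subseteq s$ in $D$.

\begin{lemma}\label{labels}
For every $p\in P$ there is $\sigma\in2^{<\omega}$ such that for every $\tau\in2^{<\omega}$, some $s\in S_p$ satisfies $h(s)=\sigma^\frown\tau$.
\end{lemma}

This implies part (2). In any model containing $F$, let $O\subseteq2^{<\omega}$ be dense open and let $p\in P$. Take $\sigma$ from the lemma, choose $\tau$ with $\sigma^\frown\tau\in O$, and take $s\in S_p$ with $h(s)=\sigma^\frown\tau$. Some extension of $p$ forces $s\subseteq\dot r$, and so forces that $h(\dot r)$ extends a member of $O$. Thus $P$ forces that $h(\dot r)$ is a Cohen real over that model.

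\begin{proof}[Proof of Lemma~\ref{labels}]
The node $x_p$ is maximal in $U$, so it can be added to any condition. Hence $x_p\in D$, and $\sigma=h(x_p)$ is finite.

Fix $\tau$ and a condition $c$ with $x_p\in\dom(c)$. Choose $n$ greater than the lengths of all finite sequences in $\dom(c)$, and so large that $x_p\rest n$ is an initial segment of no other infinite sequence in $\dom(c)$. As $S_p$ is perfect, some $s\in S_p$ extends $x_p\rest n$ and is not an initial segment of $x_p$. This $s$ is neither in $\dom(c)$ nor below a node of $\dom(c)$, and it has the same predecessors in $\dom(c)$ as $x_p$. So $c\cup\{(s,\tau)\}$ extends $c$ and forces $h(s)=h(x_p)^\frown\tau$. The lemma follows by density.
\end{proof}

\section{Proof of Theorem A}

Start in the model $V[G]$ of Section~1. There $2^{\aleph_2}\leq\aleph_3$, because $\M$ is $\lambda$-c.c.\ and has size $\lambda$. We build a $K$-iteration of length $\omega_3$, guided by a bookkeeping function. At stage $\xi$ the bookkeeping presents an object of the current model, and we act as follows.
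\begin{enumerate}
\item If the object is a tree on $\omega_2$, then it is guessed by Theorem~B. We force with the poset from Theorem~C(1).
\item If the object is a poset on a subset of $\omega_2$ together with a name for a new real, we force with the poset from Theorem~C(2).
\item Otherwise we force with $K(U)$, where $U$ consists of isolated nodes.
\end{enumerate}
The iteration is c.c.c., has size $\aleph_3$, and adds reals at every stage. So the final model satisfies $2^{\aleph_0}=2^{\aleph_2}=\aleph_3$. Every subset of $\omega_2$ in the final model appears at some earlier stage. We can therefore arrange that each object coded by such a set is presented at some stage. Then (ii) holds, by Theorem~C(1). The following consequence of (ii) will give (i).

\begin{lemma}\label{seal}
Assume (ii) and $2^{\aleph_0}\geq\aleph_2$. Let $g:\omega_2\to2$ lie in a generic extension with no new reals. Suppose that the ground model has a subtree $S\subseteq2^{<\omega_2}$ of size at most $\aleph_2$ which contains all those proper initial segments of $g$ that lie in the ground model. Then $g$ lies in the ground model.
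\end{lemma}

Let $P$ be an atomless poset on a subset of $\omega_2$ in the final model. Let $\dot g$ name the characteristic function of the generic filter, which is forced to be new. Let $S$ be the set of sequences $s\in2^{<\omega_2}$ such that some condition forces $s\subseteq\dot g$. A condition does this for at most one sequence of each length, so $|S|\leq\aleph_2$. By Lemma~\ref{seal}, $P$ forces that there is a new real.

Choose a name $\dot r$ for such a real, given by maximal antichains deciding its digits. The pair $(P,\dot r)$ is coded by a subset of $\omega_2$. To say that $\dot r$ is forced to be new is to say that no condition decides all its digits, and this is absolute. So the pair was treated under clause (2) at some stage. By Theorem~C(2), $P$ adds a Cohen real over the final model. This proves Theorem~A.

\begin{proof}[Proof of Lemma~\ref{seal}]
Otherwise let $\gamma\leq\omega_2$ be least such that $g\rest\gamma$ is new. Then $\gamma$ is a limit, and $b=\{g\rest\beta:\beta<\gamma\}$ is a new branch of $S$. The ground model has an injection of $S$ into the reals. A cofinal $\omega$-sequence in $b$ would therefore be coded by a new real. So $b$ is long in the extension.

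Let $f$ witness that $S$ is weakly special. Some value of $f$ is taken cofinally often on $b$. Choose $s\in b$ with this value. Then $\{t\geq s:f(t)=f(s)\}$ is a chain in the ground model, and $b$ is an initial segment of its downward closure. Hence $b$ is in the ground model, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Consider a generic extension of the final model with no new reals, in which the old $\omega_3$ is still a cardinal. It is then a successor cardinal, so it is regular. Let $g$ be a function from the old $\omega_2$ to $2$ in this extension. The old set $2^{<\omega_2}$ has an enumeration of length the old $\omega_3$. By regularity, the initial segments of $g$ occur boundedly in that enumeration. So those that occur lie in an old subtree of size at most $\aleph_2$, and $g$ is old by Lemma~\ref{seal}.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex}]
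Let $\chi$ be $\omega_2$ or $\omega_3$, and consider the following statement.
\begin{quote}
There is a sequence $\langle a_\eta:\eta<\chi\rangle$ such that stationarily many $\delta<\chi$ have a cofinal subset $A_\delta$ of order type $\omega_1$ whose proper initial segments all belong to $\{a_\eta:\eta<\delta\}$.
\end{quote}
For $\chi=\omega_3$ this is provable in ZFC, by Shelah's theorem that the ordinals of cofinality $\omega_1$ form a set in $I[\omega_3]$ \cite{Sh}. For $\chi=\omega_2$ it follows from $\square_{\omega_1}$, which holds unless $\omega_2$ is Mahlo in $L$ \cite{J}. So it suffices to derive from the statement a tree of height $\omega_1$ and size $\chi$ which is not weakly special.

Take the proper initial segments of the sets $A_\delta$, ordered by end-extension, and suppose that $f$ weakly specializes this tree. For each relevant $\delta$, some value of $f$ is taken cofinally often along the branch given by $A_\delta$. Choose $\eta(\delta)<\delta$ so that $a_{\eta(\delta)}$ lies on this branch and has that value. By Fodor's lemma, two ordinals $\delta<\delta'$ give the same node $s$. The chain $\{t\geq s:f(t)=f(s)\}$ meets both branches cofinally. So one of $A_\delta$ and $A_{\delta'}$ is an initial segment of the other. Both have order type $\omega_1$, so they are equal, which is impossible.
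\end{proof}

\end{document}
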